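# Global convergence and exact basins in a two-dimensional logistic map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two logistic maps with a time-asymmetric multiplicative coupling define a noninvertible map of the plane, whose basins and attractors were described numerically in [3]. We prove that every orbit in the unit square converges to a fixed point for all $0<\lambda\le1$, including the Neimark–Sacker value $\lambda=1$. The proof uses an explicit Lyapunov function and needs no computer. We then determine the basin of the coexistence attractor exactly before, at and just after the bifurcation.

*MSC:* 39A30, 39A28, 37C70.

## 1 Introduction

Interacting populations are often modelled by logistic maps in which the growth rate of each species depends on the size of the other. Even with two species, such models may have several attractors with intricate basins [4, 8]. Linearization and pictures cannot exclude an attractor with a small basin, so a complete description requires global arguments.

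We study the map $T$ introduced by López-Ruiz and Pérez-García [8]:
$$
x_{k+1}=\lambda(3y_k+1)x_k(1-x_k),\qquad y_{k+1}=\lambda(3x_{k+1}+1)y_k(1-y_k). \tag{1}
$$
Throughout, $\lambda>0$ and $Q=[0,1]^2$.

Fournier-Prunaret and López-Ruiz [3, 4] explored (1) by simulation and by the method of critical curves [9]. They observed a square basin at $\lambda=1$. For $\lambda>1$ they found a bay in the basin and an attracting closed curve, then coexisting attractors and chaos, up to $\lambda\approx1.19$. To our knowledge, none of these global observations has been proved.

The closest rigorous results concern other equations. Bartha, Garab and Krisztin [1] and Dudás [2] proved global stability up to the Neimark–Sacker value for the delayed Ricker and delayed logistic maps. Both proofs are computer-assisted, treat a single positive equilibrium, and stop at the bifurcation. The map (1) is bistable for $3/4<\lambda<1$. Our main result is the following.

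**Theorem 1.** *If $0<\lambda\le1$, every orbit of $T$ in $Q$ converges to a fixed point.*

Section 2 treats the fixed points, and Section 3 derives absorbing regions from the critical lines. Section 4 uses Theorem 1 to determine the basins. Section 5 proves Theorem 1, independently of Section 4. It then shows that the closed curve born at $\lambda=1$ attracts globally, so the bound $\lambda\le1$ is sharp.

## 2 Fixed points

Put $f(u)=u(1-u)$, $g(u)=\lambda(3u+1)$, $u_{2k}=x_k$ and $u_{2k+1}=y_k$. Then (1) becomes
$$
u_{n+1}=g(u_n)f(u_{n-1}). \tag{2}
$$
Thus $T=G^2$, where $G(x,y)=(y,\,g(y)f(x))$.

The fixed points of $T$ are listed in [3, 8]. They are $P_0=(0,0)$, $P_1=(1-1/\lambda,0)$, $P_2=(0,1-1/\lambda)$ and, for $\lambda\ge3/4$, the points $P_3=(x_3,x_3)$ and $P_4=(x_4,x_4)$. Here
$$
x_{3,4}=\tfrac13\bigl(1\mp\sqrt{4-3/\lambda}\bigr)
$$
are the roots of $g(u)(1-u)=1$. For $\lambda\le1$, the only fixed points in $Q$ are among $P_0,P_3,P_4$.

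The eigenvalues of $DG(P_0)$ are $\pm\sqrt\lambda$. At $P_3$ and $P_4$ the characteristic polynomial of $DG$ is
$$
\chi(\mu)=\mu^2-\frac{3u}{3u+1}\,\mu+\frac{2u-1}{1-u},\qquad u=x_3,\ x_4. \tag{3}
$$
For $3/4<\lambda<1$ we have $0<x_3<1/3<x_4<2/3$. Hence $P_0$ and $P_4$ are attracting, and $P_3$ is a saddle with one eigenvalue in $(1,\infty)$ and one in $(-1,0)$.

**Lemma 1.** *At $\lambda=1$, the point $P_4=(2/3,2/3)$ is asymptotically stable. It has a neighbourhood $\mathcal N$ such that, for all sufficiently small $\lambda-1>0$, an invariant closed curve $C_\lambda$ around $P_4$ attracts every point of $\mathcal N\setminus\{P_4\}$.*

*Proof.* This is the conclusion of the supercritical Neimark–Sacker theorem [5, Ch. 15], [7, Ch. 4]. It requires that the eigenvalues leave the unit circle with nonzero speed, that they are not roots of unity of order at most 4, and that $\operatorname{Re}\kappa<0$ in the normal form $\zeta\mapsto\mu\zeta(1+\kappa|\zeta|^2)$.

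By (3), at $\lambda=1$ we have $\mu=e^{i\theta}$ with $\cos\theta=1/3$, and $d|\mu|^2/d\lambda=9/2$. With $w=3u-2$, equation (2) reads
$$
w_{n+1}-\tfrac23w_n+w_{n-1}=-w_{n-1}^2-\tfrac13w_{n-1}w_n-\tfrac13w_{n-1}^2w_n .
$$
Substitute $w=\zeta+\bar\zeta+c_0|\zeta|^2+c_2\zeta^2+\bar c_2\bar\zeta^2+\cdots$. The quadratic terms give $c_0=-5/3$ and $c_2=\frac9{20}(\bar\mu^2+\bar\mu/3)$. The terms in $\zeta|\zeta|^2$ give
$$
2i\mu\kappa\sin\theta=-2(c_0+c_2)-\tfrac13\bigl[c_0(1+\mu)+c_2(\mu^2+\bar\mu)+2\mu+\bar\mu\bigr].
$$
Therefore $2\operatorname{Re}\kappa=-\frac{10}3-\frac3{10}-\frac59-\frac1{30}+\frac29=-4$. ∎

## 3 Critical lines

The map $G$ folds $Q$ along the line $x=1/2$ and is injective on each half. Since $g>0$ on $[0,1]$,
$$
G(x,y)\in Q\ \Longrightarrow\ (x,y)\in Q. \tag{4}
$$
The first two images of the fold line bound the orbits, as in the construction of absorbing areas in [9]. If the preceding terms lie in $[0,1]$, then
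$$
0\le u_n\le \tfrac14 g(u_{n-1})\quad(n\ge2),\qquad u_n\le M(\lambda)\quad(n\ge3), \tag{5}
$$
where
$$
M(\lambda)=\max_{0\le s\le1}\lambda\Bigl(1+\tfrac34\lambda(3s+1)\Bigr)s(1-s).
$$
In particular $Q$ is forward invariant for $\lambda\le1$.

The ratio $M(\lambda)/\lambda$ is increasing. Maximizing the cubic gives $M(0.95)<0.684$ and $M(1)<0.745$. Thus $M(\lambda)<0.745\lambda$ for $\lambda\le1$. Let $\lambda_c=1.1903\ldots$ be the unique solution of $M(\lambda)=1$.

**Lemma 2.** *Let $\lambda\le1$ and $(u_0,u_1)\in Q$. Either $g(u_n)\le2.9$ for all $n\ge4$, or $\lambda\ge0.95$ and $0.54\le u_n\le0.745$ for all large $n$.*

*Proof.* Suppose $g(u_N)>2.9$ for some $N\ge4$. Then $\lambda>0.95$, because $0.95(1+3\cdot0.684)<2.9$.

Let $D=[1/2,\,0.745\lambda]$. On $D$ we have
$$
\lambda f\ge0.745\lambda^2(1-0.745\lambda)\ge0.1899 .
$$
Now $u_N>0.633$, so (5) gives $u_{N-1}>1/2$. Hence $u_{N+1}>2.9\cdot0.1899>1/2$, and three consecutive terms lie in $D$.

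If $u_{n-1},u_n\in D$, then $u_{n+1}\ge0.1899(3u_n+1)$, so
$$
u_{n+2}\ge\lambda(1.5697+1.7091u_n)f(u_n).
$$
The right side is log-concave in $u_n$. At $u_n=1/2$ it exceeds $0.57$. At $u_n=0.745\lambda$ it is log-concave in $\lambda$, and it exceeds $0.54$ at both $\lambda=0.95$ and $\lambda=1$. Therefore $u_{n+2}\in[0.54,\,0.745\lambda]$, and induction completes the proof. ∎

## 4 Evolution of basins

By (4), the basin of an attractor interior to $Q$ is contained in $Q$. The descriptions below are therefore valid in the whole plane. In particular, islands outside $Q$, such as those of [3], cannot belong to the basin of $P_4$.

### 4.1 The bistable range

**Theorem 2.** *Let $3/4<\lambda<1$. The set $W$ of points converging to $P_3$ is an analytic simple closed curve in the open square. The basin of $P_4$ is the interior of this curve, and all remaining points of $Q$ converge to $P_0$.*

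*Proof.* Write $p=x_3$, and let $B_0,B_4$ be the basins of $P_0,P_4$ in $Q$. Both are relatively open, and Theorem 1 gives $Q=B_0\cup B_4\cup W$. A solution that takes the value $0$ or $1$ eventually vanishes at every second step, so $\partial Q\subset B_0$. Hence $W$ is a compact subset of the open square.

We have $p\le1/6$ when $\lambda\ge4/5$, and $M<0.6$ otherwise. In both cases $M<1-p$.

*Step 1. If $u_n,u_{n+1}\in(p,1-p)$ for some $n\ge1$, the orbit lies in $B_4$.*

Choose $p'\in(p,1/3]$ such that both terms lie in $[p',1-p']$ and $M\le1-p'$. Since $g(p')f(p')\ge p'$, all later terms stay in this interval. The limit must then be $P_4$.

In particular $\{1/2\}\times(p,1-p)\subset B_4$. Indeed $g(p)/4>p$, and the inequality $g(1-p)/4<1-p$ reduces to $p(1-2p)(7-6p)>0$.

*Step 2. On $W$ we have $u_n\le1/2$ for all $n\ge3$.*

Suppose $u_n>1/2$. Then $u_{n-1}>1/3$ by (5), so Step 1 forces $u_{n-1}\ge1-p$. Since $u_{n-1}\le\lambda$, this gives
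$$
(3p+1)(1-p)^2=(1-p)/\lambda\le1 .
$$
That is false for $0<p\le1/6$, so $\lambda<4/5$. Then $u_{n-1}>2/3$ implies $u_{n-2}>7/9$. Hence $u_n\le2.72\,f(7/9)<1/2$, a contradiction.

*Step 3. The shape of $W$ near $P_3$.*

The local stable manifold of $P_3$ is an analytic graph $y=\varphi(x)$ with $\varphi'<0$. We show that it contains all nearby points of $W$, by an order argument of the kind used for monotone planar maps [6].

Suppose that $(x,y)\in W$ is close to $P_3$ and $y\ne\varphi(x)$. The solutions $u,\tilde u$ starting at $(x,y)$ and $(x,\varphi(x))$ stay in $(0,1/2]$ by Step 2. Their difference satisfies
$$
\delta_{n+2}=3\lambda f(u_n)\,\delta_{n+1}+g(\tilde u_{n+1})(1-u_n-\tilde u_n)\,\delta_n .
$$
The first coefficient is positive and the second is nonnegative. Their sum tends to $1-\chi(1)>1$. Thus the $\delta_n$, $n\ge1$, have one strict sign, and $\min(|\delta_n|,|\delta_{n+1}|)$ is eventually nondecreasing. This contradicts $\delta_n\to0$.

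In a small box around $P_3$, each side of the graph therefore lies in a single basin. A point $(s,s)$ in the box lies in $B_4$ if $s>p$, by Step 1. If $s<p$, its solution stays in $[0,s]$, so it lies in $B_0$. Hence the upper side is in $B_4$ and the lower side is in $B_0$.

*Step 4. $W$ is an analytic curve meeting $x=1/2$ exactly twice.*

Given a point of $W$, take $N\ge3$ such that its $N$-th image under $G$ lies in the box. Put $\Phi=u_{N+1}-\varphi(u_N)$. Near the given point, $W=\{\Phi=0\}$ and $B_4=\{\Phi>0\}$. Differentiating (2) and using Step 2, we obtain
$$
d\Phi=a\,du_3+b\,du_4,\qquad a\ge0,\ b>0 .
$$
Suppose the point is $(1/2,s)$. Then $u_2=g(s)/4$, $u_3=g(u_2)f(s)$ and $u_4=g(u_3)f(u_2)$. Step 1 leaves two cases.

- If $s\le p$, then $s,u_2<1/2$. Both $du_3/ds$ and $du_4/ds$ are positive.
- If $s\ge1-p>2/3$, then $u_2>1/2$ and $d\log u_3/ds<2/s-1/(1-s)<0$. Both derivatives are negative.

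So $W$ is an analytic curve at such a point and crosses the fold line transversally. As $s$ increases, every crossing of the first kind enters $B_4$ and every crossing of the second kind leaves it. Hence there is exactly one of each kind.

Away from the fold line, $G$ is a local diffeomorphism. Backward induction along orbits now shows that $W$ is an analytic curve at every point. Being compact, it is a finite union of disjoint simple closed curves.

*Step 5. $W$ is connected.*

Let $\Gamma$ be the component containing $P_3$, so that $G(\Gamma)\subset\Gamma$. Suppose $\Gamma$ avoids the fold line. Then $G$ restricts to a homeomorphism of $\Gamma$. A small open arc $\Gamma_0$ around $P_3$ is mapped into itself. The nested nonempty compact sets $\Gamma\setminus G^{-j}(\Gamma_0)$ have a common point, whose orbit does not converge to $P_3$. This is impossible.

So $\Gamma$ crosses the fold line, and being closed it contains both crossing points. In particular $\Gamma$ meets the line $y=g(x)/4$.

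Any other component avoids the fold line. It is therefore mapped onto a whole component lying in $y<g(x)/4$, which cannot be $\Gamma$. Since every orbit in $W$ eventually reaches $\Gamma$, there is no other component.

Each of the two components of $Q\setminus W$ lies in one basin, and the outer one contains $\partial Q$. The inner one is therefore $B_4$. ∎

### 4.2 The square and the bay

**Lemma 3.** *If $\lambda\ge1$ and $0<u_n<1$ for all $n$, then $u_n>0.6$ infinitely often.*

*Proof.* The quantity $V_n=u_{n+1}f(u_n)\le u_{n+1}$ satisfies
$$
V_{n+1}=g(u_{n+1})(1-u_{n+1})V_n .
$$
If $u_{n+1}\le0.6$, the factor is at least $1+u_{n+1}/5\ge1+V_n/5$. If this held for all large $n$, then $V_n$ would be unbounded. ∎

**Theorem 3.**

*(a) For $\lambda=1$, the basin of $P_4$ is exactly the open square.*

*(b) For $1<\lambda\le\lambda_c$, the points of $Q$ whose orbits leave $Q$ are exactly those of the bay $H=\{(x,y)\in Q: g(y)f(x)>1\}$. For $\lambda_c<\lambda\le4/3$, some points outside $H$ leave as well.*

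*Proof.* (a) At $\lambda=1$ the open square is forward invariant, and the only fixed points in $Q$ are $P_0$ and $P_4$. Apply Theorem 1 and Lemma 3. Points of $\partial Q$ converge to $P_0$.

(b) Outside $H$ we have $u_2\le1$. By (5), all later terms are at most $M\le1$. If $\lambda>\lambda_c$, start at $(1/2,s)$, where $s<2/3$ realizes the maximum $M$. Then $u_2<3\lambda/4\le1$, but $u_3=M>1$. ∎

The value $\lambda_c$ agrees with the endpoint $1.19$ found numerically in [3].

## 5 Evolution of attractors

To prove Theorem 1, it suffices to show that $u_{n+1}-u_{n-1}\to0$. Indeed, all limit points of the $T$-orbit are then fixed points. There are finitely many of these, and the steps of the orbit tend to zero, so the orbit converges.

We treat the two alternatives of Lemma 2 in turn. Both arguments are discrete versions of the classical energy method.

### 5.1 Moderate growth rates

Suppose $g(u_n)\le2.9$ for all large $n$. Define
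$$
I_n=\lambda(3u_{n-1}u_n+u_{n-1}+u_n)+\log(1-u_{n-1})+\log(1-u_n).
$$
By (5), this sequence is bounded for $n\ge4$. Write $a=u_{n-1}$, $B=g(u_n)$ and $c=u_{n+1}=Bf(a)$. Put
$$
\xi=B(1-a)-1,\qquad \xi'=B(1-c)-1,\qquad \psi(\xi)=\xi-\log(1+\xi).
$$
Then $c-a=a\xi$ and $\xi'=(1-Ba)\xi=\xi(\xi+2-B)$. Moreover,
$$
I_{n+1}-I_n=B(c-a)+\log\frac{1-c}{1-a}=\psi(\xi)-\psi(\xi'). \tag{6}
$$
We claim that this is positive whenever $c\ne a$.

- If $Ba\le1$, then $\xi'$ lies between $0$ and $\xi$, and $\xi'\neq\xi$. The claim follows.
- If $Ba>1$ and $\xi>0$, then $0<-\xi'<\xi(1-\xi)<\xi/(1+\xi)$. The claim follows from $\psi(\xi)-\psi(-\xi/(1+\xi))=2(\sinh s-s)>0$, where $s=\log(1+\xi)$.
- If $Ba>1$ and $\xi=-\eta<0$, then $0<\xi'\le\eta(0.9+\eta)$. We use $\psi(s)\le s^2/(2+s)$ for $s\ge0$, and $\psi(-\eta)\ge\eta^2/(2-4\eta/3)$. The claim reduces to
$$0.38-1.62\eta+1.4\eta^2+\tfrac43\eta^3>0.$$
Inserting $\eta^3\ge0.48\eta-0.128$ leaves a quadratic with negative discriminant.

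Thus $I_n$ converges. The increment (6) is continuous on the compact set $0\le a\le M$, $\lambda\le B\le2.9$, and vanishes only where $c=a$. Hence $u_{n+1}-u_{n-1}\to0$.

### 5.2 A Lyapunov function valid up to the bifurcation

Now let $0.95\le\lambda\le1$. After a shift of the index, assume $0.54\le u_n\le0.745$ for all $n$.

At $\lambda=1$, the increment (6) is cubic near $P_4$ and changes sign. We add terms that cancel the cubic part and leave a positive remainder. Put
$$
v_n=-\log(3-3u_n),\qquad t_n=\log\frac{g(u_n)}3,\qquad X_n=t_n-v_{n-1},\qquad Z_n=v_n-t_{n-1}.
$$
By (2), $X_n=\log(u_{n+1}/u_{n-1})$ and $Z_n=\log\bigl(f(u_{n-2})/f(u_n)\bigr)$. In the variable $v=-\log(3-3u)$ we have
$$
t_n=\log\lambda+r(v_n),\qquad r(v)=\log\frac{4-e^{-v}}3,\qquad z(v):=\frac{d\log u}{dv}=\frac{1-u}u .
$$
Let $R$ be a primitive of $v\,r'(v)$, and define
$$
J_n=R(v_{n-1})+R(v_n)-t_{n-1}t_n,
$$
$$
\Pi(X,Z)=-\tfrac{27}{80}XZ(X+Z)-\tfrac34X^2Z^2+\tfrac16XZ(X^2-Z^2)+\tfrac18(X^4-Z^4),
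$$
$$
L_n=\tfrac85I_n+\tfrac95J_n+\Pi(X_n,Z_n).
$$

**Lemma 4.** *With $h=(v_{n+1}-v_{n-1})/2$, we have $L_{n+1}-L_n\ge h^4/20$.*

Since $L_n$ is bounded, the lemma gives $v_{n+1}-v_{n-1}\to0$, which completes the proof of Theorem 1.

*Proof.* Fix $n$, and write $t=t_n$ and $v_{n\pm1}=m\pm h$. Introduce the averages
$$
\langle\phi\rangle=\tfrac12\int_{-1}^1\phi(m+sh)\,ds,\qquad 
\langle\phi\rangle_*=\tfrac34\int_{-1}^1(1-s^2)\phi(m+sh)\,ds,
$$
and set
$$
\varepsilon=1-2\langle z\rangle,\qquad \rho=\langle r'\rangle,\qquad \nu=\langle-r''\rangle_*,\qquad S=v_n-\tfrac12(t_{n-1}+t_{n+1}).
$$
The definitions give $t=m-\varepsilon h$ and
$$
X_n=(1-\varepsilon)h,\quad Z_{n+1}=(1+\varepsilon)h,\quad Z_n=\rho h+S,\quad X_{n+1}=\rho h-S. \tag{7}
$$
Quotients by $h$ are extended to $h=0$ by continuity.

**Step 1: the increment.** Let $\Delta$ denote the change from $n$ to $n+1$. Formula (6) gives
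$$
\Delta I=-2h^2E,\qquad E=\frac{h-e^{-\varepsilon h}\sinh h}{h^2}.
$$
An integration by parts gives
$$
\Delta J=\int_{m-h}^{m+h}(v-t)r'(v)\,dv=2h^2\bigl(\rho\varepsilon-\nu h/3\bigr).
$$
From (7),
$$
\begin{aligned}
\Delta[XZ(X+Z)]&=-2h^2S(1+2\rho+\varepsilon^2)+2\varepsilon h\bigl(S^2+(\rho^2+2\rho)h^2\bigr),\\
\Delta[X^2Z^2]&=-4h^2(\rho h-\varepsilon S)(S-\varepsilon\rho h),\\
\Delta[XZ(X^2-Z^2)]&=2h^2\bigl[3\rho S^2-\rho(1-\rho^2+3\varepsilon^2)h^2+\varepsilon hS(3-3\rho^2+\varepsilon^2)\bigr]-2\varepsilon hS^3,\\
\Delta[X^4-Z^4]&=2S^4+12\rho^2h^2S^2-2(1+6\varepsilon^2+\varepsilon^4-\rho^4)h^4 .
\end{aligned}
$$
Adding these identities yields
$$
\Delta L=h^2\bigl(F+\Lambda S+qS^2-A\varepsilon h-3\rho^2\varepsilon h^2-\ell h^2\bigr)+\tfrac14S^4-\bigl(\tfrac{27}{40}+\tfrac S3\bigr)\varepsilon hS^2, \tag{8}
$$
where
$$
\begin{aligned}
F&=-\tfrac{16}5E+\tfrac{18}5\rho\varepsilon-\tfrac65\nu h,\qquad q=\rho+\tfrac32\rho^2-3\varepsilon,\qquad A=\tfrac{27}{40}(\rho^2+2\rho),\\
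\Lambda&=\tfrac{27}{40}(1+2\rho+\varepsilon^2)+h\bigl[3\rho(1+\varepsilon^2)+\varepsilon(1-\rho^2+\varepsilon^2/3)\bigr],\\
\ell&=\tfrac14(1+6\varepsilon^2+\varepsilon^4-\rho^4)+\tfrac13\rho(1-\rho^2+3\varepsilon^2).
\end{aligned}
$$

**Step 2: ranges.** The bounds on $u_n$ and $\lambda$ give
$$
|h|\le0.3,\qquad -0.19\le t\le0.0755,\qquad 0.342\le z\le0.852 .
$$
They also give $|X_n|\le0.322$ and $|Z_n|\le0.269$ at every index, so $|S|\le0.3$.

Since $z$ is convex and $u_{n+1}\ge2.489f(u_{n-1})$, we have
$$
\varepsilon\ge3-\frac1{u_{n-1}}-\frac1{2.489f(u_{n-1})}\ge-0.47 .
$$
The middle expression is concave, so only the two endpoints need checking.

Completing the square in $S^2$ shows that the last two terms of (8) total at least $-0.601\varepsilon^2h^2$. It remains to prove
$$
K:=F+\Lambda S+qS^2-A\varepsilon h-3\rho^2\varepsilon h^2-\ell h^2-0.601\varepsilon^2\ \ge\ h^2/20 . \tag{9}
$$

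**Step 3: estimates for $\rho$, $\Lambda$ and $F$.** Put $\hat z=z-1/2$. We have $|z'|=z(1+z)\le1.578$ and $0\le z''\le4.27$. Hence
$$
\langle\hat z\rangle=-\varepsilon/2,\qquad \langle\hat z^2\rangle\le\varepsilon^2/4+0.83h^2 .
$$
Direct computation gives
$$
r'=\frac{3z}{4+z}=\frac13+\frac{16}{27}\hat z-\frac{16\,\hat z^2}{27(4+z)},\qquad
-r''=\frac49+\frac{80}{81}\hat z+\frac{8/3-80\hat z/81}{(4+z)^2}\,\hat z^2 .
$$
The last coefficients lie in $[0,0.137]$ and $[0,0.15]$ in absolute value, respectively, and the second is positive. Thus
$$
\rho=\tfrac13-\tfrac8{27}\varepsilon-\gamma,\qquad 0\le\gamma\le0.035\varepsilon^2+0.115h^2. \tag{10}
$$
With $\omega=\frac19-\rho^2+3\rho\varepsilon+\frac13\varepsilon^2$, it follows that
$$
\Lambda=\tfrac98+h-\tfrac25\varepsilon+\tfrac{27}{40}\varepsilon^2-(1.35+3h)\gamma+\omega\varepsilon h. \tag{11}
$$
Two integrations by parts give
$$
\langle\phi\rangle-\langle\phi\rangle_*=\frac{h^2}{16}\int_{-1}^1(1-s^2)^2\phi''(m+sh)\,ds .
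$$
Apply this to $z$ for a lower bound on $\nu$, and to the convex function $-r''$ for an upper bound. We obtain
$$
\bigl|\nu-\tfrac49+\tfrac{40}{81}\varepsilon\bigr|\le0.04\varepsilon^2+0.29h^2 .
$$
Let $\sigma(h)=\sinh h/h$. Taylor's formula gives $0\le\sigma-1-h^2/6\le0.0084h^4$. It also gives
$$
E=\frac{1-\sigma}h+\sigma\Bigl(\varepsilon-\tfrac12\vartheta\varepsilon^2h\Bigr),\qquad 0.954\le\vartheta\le1.049 .
$$
Hence
$$
\bigl|E-\varepsilon+\tfrac16h-\tfrac16\varepsilon h^2+\tfrac12\varepsilon^2h\bigr|\le0.033\varepsilon^2|h|+0.01|h|^3 .
$$
Combining these estimates,
$$
F\ge-2\varepsilon-\tfrac{16}{15}\varepsilon^2+\tfrac{16}{27}\varepsilon h+\tfrac85\varepsilon^2h-\tfrac8{15}\varepsilon h^2-3.6\varepsilon\gamma-0.16\varepsilon^2|h|-0.38|h|^3. \tag{12}
$$

**Step 4: a lower bound for $S$.** By (7),
$$
e^{(1-\varepsilon)h}=\frac{u_{n+1}}{u_{n-1}}=\frac{3e^m-e^{-h}}{3e^m-e^{h}} .
$$
Solving for $m$ gives
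$$
m=\log\frac{3-\varepsilon}{3-3\varepsilon}+\log\sigma\Bigl(\frac{(3-\varepsilon)h}2\Bigr)-\log\sigma\Bigl(\frac{(1-\varepsilon)h}2\Bigr).
$$
The first term equals $\frac23\varepsilon+k\varepsilon^2$, where $k=k(\varepsilon)$ is increasing, $k(0)=4/9$ and $k(-0.47)>0.33$. On $[0,0.53]$ we have $(\log\sigma)'(s)\ge s/3-s^3/45\ge0.98s/3$. Therefore
$$
t\ge\tfrac23\varepsilon+k\varepsilon^2-\varepsilon h+\tfrac{0.98}6(2-\varepsilon)h^2. \tag{13}
$$
The bound on $z$ gives $\varepsilon\le0.316$, so the coefficient of $h^2$ is at least $0.27$. For $\varepsilon\ge0$, minimizing over $h$ gives $t\ge\frac23\varepsilon-0.482\varepsilon^2$. Since $t\le0.0755$, we conclude that $\varepsilon\le1/8$.

Because $\lambda\le1$, we have $t_j\le r(v_j)$ for every $j$. In particular,
$$
v_n\ge-\log(4-3e^t)=3t+\beta t^2,
$$
where $\beta=\beta(t)$ is increasing, $\beta(0)=6$ and $\beta(-0.19)>4$. Also $r(m)\le m/3$, and $r''\le-0.29$ on our range. Hence $\frac12(t_{n-1}+t_{n+1})\le m/3-0.145h^2$, and
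$$
S\ge\tfrac83t+\beta t^2-\tfrac13\varepsilon h+0.145h^2. \tag{14}
$$

**Step 5: the case $0\le\varepsilon\le1/8$.** By (13),
$$
t\ge\tfrac23\varepsilon+\tfrac49\varepsilon^2-\varepsilon h+0.3h^2\ge0.618\varepsilon .
$$
So $\beta\ge6$, and (14) gives
$$
S\ge\tfrac{16}9\varepsilon+\Theta,\qquad \Theta=3.47\varepsilon^2-3\varepsilon h+0.94h^2\ge0.29h^2 .
$$
By (10), $\gamma\le0.011$ and $0.285\le\rho\le1/3$. Hence
$$
0\le\omega\le0.17,\qquad 0.439\le A\le0.525,\qquad \ell\le0.378,
$$
$$
q\ge\tfrac12+2\bigl(\rho-\tfrac13\bigr)-3\varepsilon\ge0.478-3.6\varepsilon>0 .
$$
By (11), $\Lambda\ge1.06+h$ if $h\ge0$, and $\Lambda\ge0.76$ if $h<0$. Thus
$$
\Lambda S+qS^2\ge\tfrac{16}9\varepsilon\Lambda+\Lambda\Theta+\tfrac{256}{81}q\varepsilon^2 .
$$
Insert (11) and (12) in (9). The linear terms cancel, and the remaining terms in $\gamma$ total at least $-7.6\varepsilon\gamma$. By (10), the pure terms in $\varepsilon$ total at least $-(0.869+10.45\varepsilon)\varepsilon^2\ge-2.18\varepsilon^2$. We obtain
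$$
K\ge\Lambda\Theta-2.18\varepsilon^2+\bigl(\tfrac{64}{27}-A\bigr)\varepsilon h+\bigl(\tfrac85+\tfrac{16}9\omega\bigr)\varepsilon^2h-0.16\varepsilon^2|h|-1.75\varepsilon h^2-0.378h^2-0.38|h|^3 .
$$

- For $h\ge0$, the terms in $\varepsilon^2h$ have a nonnegative sum. Using $\Lambda\Theta\ge1.06\Theta+0.29h^3$ and $1.75\varepsilon h^2\le0.219h^2$, we get
$$K\ge1.49\varepsilon^2-1.34\varepsilon h+0.37h^2\ge h^2/20 .$$
- For $h<0$, the terms in $\varepsilon^2h$ total at least $-0.258\varepsilon|h|$. Using $\Lambda\Theta\ge0.76\Theta$ and $1.75\varepsilon h^2\le0.525\varepsilon|h|$, we get
$$K\ge0.45\varepsilon^2-0.44\varepsilon|h|+0.22h^2\ge h^2/20 .$$

**Step 6: the case $\varepsilon<0$.** Write $\varepsilon=-d$ with $0<d\le0.47$. By (13),
$$
t\ge-\tfrac23d+0.33d^2+dh+0.326h^2 .
$$
Insert $\beta t^2\ge4t^2\ge-4dt-d^2$ in (14). Since $\frac83-4d>0$, we obtain
$$
S\ge S_0:=-\tfrac{16}9d+2.54d^2+3dh+1.01h^2-1.32d^3-4d^2h-1.31dh^2 .
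$$
By (10), $0.322+0.279d\le\rho\le\frac13+\frac8{27}d$. Hence
$$
q\ge0.477+3.5d,\qquad 3\rho^2\ge0.31+0.53d,\qquad \ell\le0.347+0.066d+2.03d^2,
$$
$$
0.5+0.49d\le A\le0.525+0.562d,\qquad -1.5d\le\omega\le0.0075 .
$$
Put $\Lambda_0=\frac98+h-d>0$. By (11),
$$
-0.26h^2\le\Lambda-\Lambda_0\le1.41d+1.13d^2 .
$$
The convex function $(1.41+1.13d)^2/(1.908+14d)$ is at most $1.05-1.25d$ on $[0,0.47]$, as its endpoint values show. Completing the square in $S$ therefore gives
$$
\Lambda S+qS^2\ge\Lambda_0S-\frac{(\Lambda-\Lambda_0)^2}{4q}\ge\Lambda_0S_0-(1.05-1.25d)d^2-0.004h^2 .
$$
Expand $\Lambda_0S_0$ and use (12), in which $-3.6\varepsilon\gamma\ge0$. The linear terms cancel again, leaving
$$
\begin{aligned}
K\ge{}&(1.91-2.78d+1.32d^2)d^2+\bigl(\tfrac{217}{216}+A-3.36d+2.68d^2\bigr)dh-0.16d^2|h|\\
&+(1.29-4.19d-1.31h)dh^2+0.785h^2+1.01h^3-0.38|h|^3 .
\end{aligned}
$$
The first bracket is at least $0.89$.

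- For $h\ge0$, the mixed terms total at least $(1.5-3.03d+2.68d^2-0.33)dh\ge0$. Hence $K\ge0.785h^2$.
- For $h=-\eta<0$, the mixed terms total at least
$$-(1.53-1.29\eta-1.31\eta^2)d\eta+(2.638-2.68d-4.19\eta)d^2\eta .$$
The second bracket is positive, and the first is at most $1.59-1.8\eta$. Minimizing over $d$ gives
$$K\ge\Bigl[0.785-1.39\eta-\frac{(1.59-1.8\eta)^2}{3.56}\Bigr]\eta^2 .$$
This bracket is concave in $\eta$ and exceeds $0.05$ at $\eta=0$ and at $\eta=0.3$.

Thus (9) holds in every case. ∎

### 5.3 The invariant closed curve

**Theorem 4.** *There is $\delta>0$ such that, for $1<\lambda<1+\delta$, the basin of $C_\lambda$ is exactly the set*
$$
\{(x,y)\in(0,1)^2:\ \lambda(3y+1)x(1-x)<1\}
$$
*with the two points $P_4$ and $(1-x_4,x_4)$ removed.*

*Proof.* At $\lambda=1$, Theorem 3(a) shows that every point of $[0.4,0.8]^2$ enters the open neighbourhood $\mathcal N$ of Lemma 1. By compactness and continuity, this remains true for $\lambda$ close to $1$.

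For such $\lambda$ we have $M<0.8$, so a solution starting in the displayed set stays in $(0,1)$. By Lemma 3, $u_n>0.6$ for some $n\ge4$. Then (5) gives $(u_{n-1},u_n)\in[0.4,0.8]^2$. The orbit therefore enters $\mathcal N$, and it is attracted by $C_\lambda$ unless it lands on $P_4$.

The only other preimage of $P_4$ under $G$ is $(1-x_4,x_4)$. This point has no preimage, because $x_4>g(1-x_4)/4$.

Finally, a point outside the displayed set either has an orbit that reaches the axes and stays there, or has an iterate outside $Q$. In the second case the orbit never returns to $Q$, by (4). ∎

## 6 Conclusion

For $0<\lambda\le1$, the map (1) has no cycles of period greater than one, no invariant circle carrying recurrent motion and no chaos in the unit square. Throughout $3/4<\lambda<1$, the basin of $P_4$ is a disc with analytic boundary, so it develops no islands, holes or fractal structure. At $\lambda=1$ it fills the open square. Just beyond, the bifurcating curve attracts the whole open square except the closed bay and two points.

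The constant $\delta$ in Theorem 4 is not explicit. Negative values of $\lambda$, the basin of the origin outside $Q$, and the chaotic attractors observed in [3] are not treated here.
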